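\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\bX}{\mathbb X}
\newcommand{\co}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sV}{\mathscr V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
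\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Rapoport--Zink spaces of type $\mathrm{GU}(r,s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supersingular Rapoport--Zink space of an unramified unitary group of arbitrary signature, without passing to perfections. Each irreducible component has a smooth dense open subscheme that is a tower of torsors over a Deligne--Lusztig variety, and these subschemes cover the whole space. This extends the theorems of Fox--Howard--Imai for signature $(2,n-2)$. We also determine which components are smooth, and in signature $(2,n-2)$ we resolve the singularities of all the others.
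\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The supersingular locus of a unitary Shimura variety of signature $(r,s)$ at an inert prime is uniformized by a Rapoport--Zink space \cite{RZ}. The irreducible components of this space are Deligne--Lusztig varieties in signature $(1,n-1)$, by Vollaard \cite{Vo} and Vollaard--Wedhorn \cite{VW}, and in signature $(2,2)$, by Howard--Pappas \cite{HP}. Up to exchanging $r$ and $s$, these are the only nontrivial signatures that are fully Hodge--Newton decomposable in the sense of \cite{GHN}.

For other signatures, most of what is known concerns the perfection. The components were parametrized by Xiao--Zhu \cite{XZ} when $rs$ is even, and by Nie \cite{Nie} and Zhou--Zhu \cite{ZZ} in general. Nie also showed that the intersections with Iwahori orbits are perfections of smooth varieties, and Shimada \cite{Sh2} has used this to study the $\mathbb J$-stratification. In signature $(2,n-2)$ the perfection has been described explicitly by Fox--Imai \cite{FI} and by Shimada \cite{Sh1}. A singular variety can have the same perfection as a smooth one, so these results do not determine the scheme structure.

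Fox--Howard--Imai \cite{FHI} determined that structure on a dense open subset of every component in signature $(2,n-2)$. They left open the structure of the closures, and they asked whether the open subsets cover the Rapoport--Zink space in greater generality, as they do in that signature \cite[\S 1.1, \S 6.3]{FHI}. In this paper we extend their description and their covering result to all signatures, and then study the closures.

\subsection{Statement of the results}

Let $p$ be any prime, let $\F$ be an algebraic closure of $\F_p$, and let $\RZ$ be the supersingular unitary Rapoport--Zink space over $\F$ of signature $(r,s)$, with $n=r+s$. We require quasi-isogenies to preserve the polarizations. Allowing similitudes, as in \cite{FHI}, gives a disjoint union of copies of $\RZ$.

A point of $\RZ$ is a self-dual chain of lattices $\cdots\supset L_0\supset L_1\supset\cdots$ in an $n$-dimensional vector space, with $L_{j+2}=pL_j$. We compare it with a \emph{vertex} $\Lambda$, which is a rational self-dual chain. In a basis adapted to both chains, each basis line has a \emph{weight}: the integer $i$ such that $L_j=\Lambda_{j+i}$ on that line. Let $r_i$ and $s_i$ count the lines of weight $i$ that contribute to $L_0/L_1$ and to $L_1/L_2$, respectively. Then
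\[
r_i=r_{-i},\qquad s_i=s_{-i},\qquad \textstyle\sum r_i=r,\qquad \sum s_i=s.
\]
A sequence $\nu=(r_i,s_i)_{i\in\Z}$ of pairs of nonnegative integers with these properties is a \emph{type}. Its \emph{depth} $d$ is the largest $i$ with $r_i+s_i>0$. It is \emph{compatible} with $\Lambda$ if
\[
\dim \Lambda_0/\Lambda_1=\sum_{i\text{ even}}r_i+\sum_{i\text{ odd}}s_i.
\]
The points of type $\nu$ relative to $\Lambda$ form a locally closed subset $\RZ^\nu_\Lambda\subset\RZ^\red$, to which we give the reduced scheme structure. Write $\Omega_a=\Lambda_a/\Lambda_{a+1}$.

Our first result is proved as Theorem \ref{thm:tower}.

\begin{bigtheorem}\label{A}
For every vertex $\Lambda$ and every compatible type $\nu$, the scheme $\RZ^\nu_\Lambda$ is nonempty and smooth, of pure dimension $\frac12(rs-\sum r_is_i)$. If $d\ge1$ there is a tower
\[
\RZ^\nu_\Lambda=Y_{2d}\to\cdots\to Y_2\to Y_1=\DL^\nu_\Lambda
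\]
over a smooth projective Deligne--Lusztig variety, which parametrizes flags $\sF_{a,\bullet}$ in the spaces $\Omega_a$. Each $Y_m$ carries extensions of vector bundles
\[
0\to\Omega_{a+m}/\sF_{a+m,j}\to\sV_{a,j}\to\sF_{a,j}\to0,
\]
equipped with transition maps and Frobenius-sesquilinear pairings, and $Y_{m+1}$ is the moduli scheme of their compatible and mutually orthogonal splittings. It is a torsor over $Y_m$ under an explicit smooth commutative unipotent group scheme of relative dimension $\sum_i s_ir_{i+m+1}$.
\end{bigtheorem}

If $rs$ is even, call $\nu$ \emph{principal} if for $0\le i\le d$ exactly one of $r_i,s_i$ is nonzero, and the nonzero one alternates between the two as $i$ increases. If $rs$ is odd, call $\nu$ principal if $r_0=s_0=1$ and the same condition holds for $1\le i\le d$. Let $Z^\nu_\Lambda$ be the reduced closure of $\RZ^\nu_\Lambda$. The next result is Theorem \ref{thm:components}.

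\begin{bigtheorem}\label{B}
As $(\Lambda,\nu)$ runs over the compatible pairs with $\nu$ principal, the $Z^\nu_\Lambda$ run once over the irreducible components of $\RZ^\red$. Their smooth open subschemes $\RZ^\nu_\Lambda$ already cover $\RZ^\red$.
\end{bigtheorem}

In signature $(2,n-2)$ the principal types are
\[
(s_{\pm2},r_{\pm1},s_0)=(k-1,1,n-2k)\qquad (1\le k<n/2),
\]
together with $(s_{\pm1},r_0)=(n/2-1,2)$ when $n$ is even. The corresponding strata are the schemes $\RZ_\Lambda^{k,\red}$ and $\RZ_{\Lambda'}^{\heartsuit,\red}$ of Theorems A and B of \cite{FHI}. In that signature the tower has at most one nontrivial step.

Theorems \ref{A} and \ref{B} also recover the dimension $\lfloor rs/2\rfloor$ of $\RZ^\red$ and the number of orbits of components. These two numbers were known \cite{XZ,Nie,ZZ}.

We now turn to the closures. The following is Theorem \ref{thm:smooth}.

\begin{bigtheorem}\label{C}
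An irreducible component $Z^\nu_\Lambda$ is smooth if and only if $\nu$ has depth at most one. In that case it is isomorphic to $\DL^\nu_\Lambda$.
\end{bigtheorem}

Thus all components are smooth exactly when $\min(r,s)\le1$ or $r=s=2$. No component is smooth when $r,s\ge3$ are both odd. Our last result is Theorem \ref{thm:resolution}.

\begin{bigtheorem}\label{D}
Suppose that $rs$ is even and that $\nu$ is principal of depth two. Then $Z^\nu_\Lambda$ has a projective resolution of singularities which is an isomorphism over $\RZ^\nu_\Lambda$, and in which the complement of $\RZ^\nu_\Lambda$ is a simple normal crossings divisor.

This applies to every singular component in signature $(2,n-2)$. There the resolution can be taken to be the closure of $\RZ_\Lambda^{k,\red}$ in the blow-up of a Grassmann bundle over $\DL^\nu_\Lambda$ along $k-1$ explicit determinantal ideals.
\end{bigtheorem}

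Theorems \ref{A}, \ref{B} and \ref{C} have no restriction on the signature, but Theorem \ref{D} does. We do not construct resolutions in depth greater than two, or in depth two when $rs$ is odd.

Several of the ideas come from earlier work. Comparing a point with a vertex through sums and intersections of lattices, and describing the result by isotropic complements, is the method of \cite{FI,FHI}. The use of Grothendieck--Messing theory to turn bijections into isomorphisms follows \cite{FHI}. Our tower is a moduli-theoretic version of the filtration of a parahoric group by congruence subgroups; for perfect schemes, related arguments with Lang's theorem appear in \cite{XZ,Nie}. It is also close in spirit to the flag type quotients of Li--Oort \cite{LO}. The blow-up in Theorem \ref{D} is the one that gives the classical space of complete collineations \cite{Va}.

\subsection{General notation}

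Let $W=W(\F)$, with Frobenius $\sigma$. Let $E\subset W[1/p]$ be the unramified quadratic extension of $\Q_p$. An $\co_E\otimes_{\Z_p}W$-module decomposes as $M=M_0\oplus M_1$, with $\co_E$ acting on $M_0$ through its inclusion in $W$, and on $M_1$ through the conjugate embedding.

A \emph{point} is an $\F$-valued point, and a \emph{subbundle} is a local direct summand. We do not distinguish a vector space from the constant bundle it defines. Two standard facts will be used throughout; see \cite[\S3.4]{FHI}.
\begin{itemize}
\item On a reduced $\F$-scheme of finite type, a map of vector bundles of constant fiberwise rank has locally free kernel, image and cokernel. Identities between maps of bundles can be tested on fibers.
\item A proper morphism of $\F$-schemes of finite type that is injective on points and on tangent vectors is a closed immersion. If it is also surjective, it identifies the underlying reduced schemes.
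\end{itemize}

The covariant Dieudonn\'e module of a $p$-divisible group $X$ over $\F$ is $D(X)$. For $X$ over an $\F$-scheme we have vector bundles $\Fil\sD(X)\subset\sD(X)$, with fibers $VD(X)/pD(X)\subset D(X)/pD(X)$. The Frobenius isogeny induces a surjection $V:\sD(X)\to\sigma^*\Fil\sD(X)$. The bundles $\sD(X)$ and $\sD(X^\vee)$ are dual, and their Hodge filtrations are annihilators of each other. If $\co_E$ acts on $X$, it acts on $X^\vee$ by the conjugate of the dual action, so that $\sD(X)_1$ is dual to $\sD(X^\vee)_0$.

Over the dual numbers, $\sD(X)$ is functorially identified with $\sD(X_\F)\otimes\F[\epsilon]$. By \cite{Me}, $X$ is the constant deformation if and only if $\Fil\sD(X)$ is constant under this identification. In the presence of an $\co_E$-action, it is therefore enough that $\Fil\sD(X)_0$ and $\Fil\sD(X^\vee)_0$ be constant.

\section{The Rapoport--Zink space}

In this section we describe the points of $\RZ$ by lattice chains and define the strata. Any $r,s\ge0$ are allowed.

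\subsection{The moduli problem}

Let $\mathbb Y$ be the principally polarized $p$-divisible group of a supersingular elliptic curve over $\F$, with an $\co_E$-action of signature $(1,0)$. Here the signature is the pair of ranks of $\mathrm{Lie}_0$ and $\mathrm{Lie}_1$. Let $\overline{\mathbb Y}$ be the same group with the conjugate action, and put $\bX=\mathbb Y^r\times\overline{\mathbb Y}{}^s$.

Let $\cM$ be the formal $\F$-scheme of $p$-divisible groups $X$ with an $\co_E$-action and an $\co_E$-linear quasi-isogeny to $\bX$. For $X,X'\in\cM(S)$, write $X\subset X'$ if the resulting quasi-isogeny $X\dashrightarrow X'$ is an isogeny. This is a closed condition on $S$, and the locus of all $X$ lying between two given points of $\cM$ is a projective scheme \cite[Ch.~2]{RZ}.

The polarization of $\bX$ makes $X\mapsto X^\vee$ an involution of $\cM$. We define $\RZ\subset\cM$ to be the closed formal subscheme on which $X=X^\vee$ and $X$ has signature $(r,s)$.

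Put $N=D(\bX)_0[1/p]$ and $\tau=pV^{-2}$. Let $\lambda$ be the alternating form of the polarization, fix $\xi\in\co_E^\times$ with $\bar\xi=-\xi$, and set
\[
h(x,y)=\xi\,\lambda(x,V^{-1}y)\qquad(x,y\in N).
\]
This is linear in $x$ and $\sigma$-linear in $y$, and $h(\tau x,y)=h(y,x)^\sigma$. Thus $N^{\tau}$ is a hermitian $E$-space of dimension $n$. The group $G$ of its isometries acts on $\RZ$. For a $W$-lattice $A\subset N$ put
\[
A^*=\{y\in N: h(A,y)\subset W\},\qquad\text{so that}\qquad A^{**}=\tau^{-1}A.
\]

A point $X$ of $\cM$ is determined by its \emph{pair} of lattices $(A,B)=(D(X)_0,VD(X)_1)$ in $N$. The pair $(A',B')$ of $X^\vee$ is given by
\begin{equation}\label{dualpair}
B'=A^*,\qquad A'^*=B.
\end{equation}
Stability under $F$ and $V$ says that $pA\subset B\subset A$ and $p\tau^{-1}A\subset B\subset\tau^{-1}A$. Hence a pair of lattices comes from a point of $\cM$ if and only if
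\begin{equation}\label{paircondition}
pA\subset B\subset A\quad\text{and}\quad pA'\subset B'\subset A',
\end{equation}
where $(A',B')$ is defined by \eqref{dualpair}.

\begin{lemma}\label{lem:families}
Let $S$ be a reduced $\F$-scheme of finite type, and let $X,X'\in\cM(S)$.
\begin{enumerate}
\item Let $P$ be either member of the pair of $X$, and $P'$ either member of the pair of $X'$. Then the relative volume of $P$ and $P'$ is locally constant on $S$, and the length of $(P+P')/P'$ is lower semicontinuous.
\item If $D(X)\cap D(X')$ has constant volume, then the pointwise intersection and sum of $D(X)$ and $D(X')$ come from elements $X\cap X'$ and $X+X'$ of $\cM(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is topological, so we may replace $S$ by the spectrum of a perfect ring $R$. Evaluate the Dieudonn\'e crystals on $W(R)$. Locally, $P$ and $P'$ are then spanned by the columns of matrices in $\GL_n(W(R)[1/p])$. The valuation of an element of $W(R)[1/p]$ at a point is upper semicontinuous, so that of a unit is locally constant. Apply this to the two determinants and to the maximal minors of the combined $n\times2n$ matrix.

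For the second claim, choose a constant $X''$ contained in both, and write $X=X''/H$ and $X'=X''/H'$. The finite group scheme $H\cap H'$ has fibers of constant order, so it is flat. Take $X\cap X'=X''/(H\cap H')$, and take for $X+X'$ the quotient of $X$ by its finite flat subgroup $H'/(H\cap H')$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X\subset X'$ in $\cM(\F[\epsilon])$ have pairs $(A,B)$ and $(A',B')$ at the closed point, with $pA'\subset B$. If $\Fil\sD(X)_0$ maps into the submodule $(B/pA')\otimes\F[\epsilon]$ of $\sD(X')_0$, then $\Fil\sD(X)_0$ is constant.
\end{lemma}

\begin{proof}
The map $\sD(X)_0\to\sD(X')_0$ is the base change of $A/pA\to A'/pA'$. The preimage of the given submodule is therefore $(B/pA)\otimes\F[\epsilon]$. It contains $\Fil\sD(X)_0$ and has the same length.
\end{proof}

\subsection{Chains, vertices and strata}

A \emph{chain} is a decreasing sequence $L=(L_j)_{j\in\Z}$ of lattices in $N$ such that $L_{j+2}=pL_j$ for all $j$, and $L_j^*=L_{1-j}$ for even $j$. Taking $(L_0,L_1)$ as the pair, we identify the points of $\RZ$ with the chains for which $\dim L_0/L_1=r$.

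A \emph{vertex} is a chain $\Lambda$ of $\tau$-stable lattices. It satisfies $\Lambda_a^*=\Lambda_{1-a}$ for all $a$, and it amounts to an $\co_E$-lattice in $N^\tau$ that contains its dual with quotient killed by $p$. By the classification of hermitian lattices \cite{Ja}, such a lattice has an orthogonal basis. Moreover, the $G$-orbits of vertices are classified by $\dim\Lambda_0/\Lambda_1$, which takes every value in $[0,n]$ congruent to $r$ modulo $2$. In particular, each type is compatible with exactly one orbit of vertices.

Fix a vertex $\Lambda$, and let $\bX_a$ be the point of $\cM$ with pair $(\Lambda_a,\Lambda_{a+1})$. We identify $\Omega_a=\Lambda_a/\Lambda_{a+1}$ with $\Omega_{a+2}$ through multiplication by $p$. A family of objects is \emph{periodic} if multiplication by $p$ identifies each member with the one obtained by adding $2$ to all of its indices. The reduction of $ph$ is a perfect sesquilinear pairing
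\[
\langle\ ,\ \rangle:\Omega_a\times\Omega_{-a}\to\F.
\]
It makes $\Omega_0$ and $\Omega_1$ base changes of hermitian spaces over $\F_{p^2}$. We write $\perp$ for the left annihilator, so that $P^{\perp\perp}=\tau P$.

For a chain $L$ and integers $a\le b$, put
\begin{equation}\label{standard}
Q_j(a,b)=(L_j\cap\Lambda_a)+\Lambda_b=(L_j+\Lambda_b)\cap\Lambda_a.
\end{equation}
For even $j$ we have $Q_j(a,b)^*=Q_{1-j}(1-b,1-a)$. Hence the subspaces
\[
F_{a,j}=Q_j(a,a+1)/\Lambda_{a+1}\subset\Omega_a
\]
form a periodic family of flags, decreasing in $j$, with
\begin{equation}\label{flagdual}
F_{a,j}=F_{-a,1-j}^\perp\qquad\text{for even }j.
\end{equation}

By the Iwahori--Bruhat decomposition of $\GL_n$, there is a basis of $N$ adapted to both $L$ and $\Lambda$. Define the weights and the numbers $r_i,s_i$ as in the introduction. Working line by line, we find
\begin{equation}\label{multiplicities}
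\dim F_{a,j}/F_{a,j+1}=\begin{cases}r_{a-j}&j\text{ even},\\ s_{a-j}&j\text{ odd}.\end{cases}
\end{equation}
We call this quotient the part of $\Omega_a$ of weight $a-j$. It follows that $r_i$ and $s_i$ do not depend on the basis. By \eqref{flagdual}, the numbers $f_{a,j}=\dim F_{a,j}$ satisfy
\begin{equation}\label{fdual}
f_{a,j}+f_{-a,1-j}=\dim\Omega_a
\end{equation}
for all $j$, which gives $r_i=r_{-i}$ and $s_i=s_{-i}$.

Thus every point of $\RZ$ has a type $\nu$ compatible with $\Lambda$. Conversely, a compatible type determines numbers $f_{a,j}$ through \eqref{multiplicities}, and they satisfy \eqref{fdual}. A point of depth $d$ satisfies $\Lambda_{j+d}\subset L_j\subset\Lambda_{j-d}$. By Lemma \ref{lem:families}(1), the set $\RZ^\nu_\Lambda$ is therefore locally closed and quasi-projective.

\begin{remark}\label{rem:conjugate}
Conjugating the $\co_E$-action identifies the spaces of signatures $(r,s)$ and $(s,r)$. If we use $V$ to identify the new space $N$ with the old one, then $(L_0,L_1)$ becomes $(L_1,\tau^{-1}L_2)$, and $\Lambda_a$ becomes $\Lambda_{a+1}$. So strata correspond to strata, with $r_i$ and $s_i$ exchanged.
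\end{remark}

\section{Truncating the moduli problem}

In this section and the next we fix a vertex $\Lambda$ and a compatible type $\nu$ of depth $d$. We approximate a point of $\RZ^\nu_\Lambda$ by remembering only those lattices \eqref{standard} with $b-a\le m$.

\subsection{Configurations of lattices}

\begin{definition}
A \emph{weak configuration of level $m\ge0$} is a periodic family of lattices $Q_j(a,b)\subset N$, indexed by integers $j,a,b$ with $0\le b-a\le m$, such that
\begin{enumerate}
\item[(C1)] $Q_j(a,a)=\Lambda_a$, and $Q_j(a,b)$ is decreasing in each of $j$, $a$ and $b$;
\item[(C2)] $Q_j(a,b)/Q_j(a+1,b)$ has length $f_{a,j}$ whenever $a<b$;
\item[(C3)] $Q_j(a,b)^*=Q_{1-j}(1-b,1-a)$ for even $j$.
\end{enumerate}
It is a \emph{configuration} if moreover
\begin{enumerate}
\item[(C4)] $Q_j(a,b)\cap Q_j(a+1,b-1)=Q_j(a+1,b)$ whenever $b-a\ge2$.
\end{enumerate}
\end{definition}

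Consider a weak configuration and an even $j$. By \eqref{paircondition}, the pair
\[
\big(Q_j(a,b),\,Q_{j+1}(a+1,b+1)\big)
\]
defines a point $X_j(a,b)$ of $\cM$. It satisfies
\[
\bX_b\subset X_j(a,b)\subset\bX_a,\qquad X_j(a,b)^\vee=X_{-j}(-b,-a).
\]
The points $X_0(a,b)$ determine the weak configuration, and (C2) forces all but finitely many of them to be $\bX_a$ or $\bX_b$. By Lemma \ref{lem:families}(1), the weak configurations are thus the points of a reduced projective subscheme $\overline Y_m$ of a finite power of $\cM$, and the configurations form an open subscheme $Y_m$. Note that $Y_0$ is a point and that $Y_1=\overline Y_1$.

For a configuration of level $m\ge1$, put $F_{a,j}=Q_j(a,a+1)/\Lambda_{a+1}$. By (C2), the two lattices intersected in (C4) have sum $Q_j(a,b-1)$. Induction on $b-a$ now shows that, for $a<b$, the inclusions of lattices induce isomorphisms
\begin{equation}\label{graded}
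\frac{Q_j(a,b)}{Q_j(a+1,b)}\cong F_{a,j},\qquad
\frac{\Omega_{b-1}}{F_{b-1,j}}\cong\frac{Q_j(a,b-1)}{Q_j(a,b)}.
\end{equation}

\begin{proposition}\label{prop:top}
If $m\ge2d$, then $X_0(-d,d)$ defines an isomorphism $Y_m\cong\RZ^\nu_\Lambda$.
\end{proposition}

\begin{proof}
For a point of $\RZ^\nu_\Lambda$ the lattices \eqref{standard} form a configuration: we have already seen (C3), and the other conditions can be checked in an adapted basis. This defines a morphism $\RZ^\nu_\Lambda\to Y_m$ by Lemma \ref{lem:families}(2), because $X_0(a,b)=(X\cap\bX_a)+\bX_b$. Here $X_0(-d,d)=X$.

Conversely, take a configuration and put $L_j=Q_j(j-d,j+d)$. This is a chain, by (C1) and (C3). We claim that \eqref{standard} holds.

We have $f_{a,j}=0$ for $a<j-d$, and $f_{a,j}=\dim\Omega_a$ for $a\ge j+d$. So if $a<b$, neither side of \eqref{standard} changes when we increase an index $a<j-d$ by one, or decrease an index $b>j+d$ by one. This reduces the claim to the trivial case $a=b$ and the case $j-d\le a\le b\le j+d$. The latter follows from the equalities
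\[
Q_j(a+1,b)=Q_j(a,b)\cap\Lambda_{a+1},\qquad Q_j(a,b-1)=Q_j(a,b)+\Lambda_{b-1},
\]
which are consequences of \eqref{graded}.

In particular $L$ has type $\nu$. We now have morphisms in both directions between reduced schemes, and they are mutually inverse on points.
\end{proof}

\subsection{Vector bundles on $Y_m$}

Fix $m\ge0$ and abbreviate $Q_j(a)=Q_j(a,a+m)$ and $X_j(a)=X_j(a,a+m)$. The quotient $Q_j(a)/Q_j(a+1)$ is killed by $p$, since $pQ_j(a)=Q_{j+2}(a+2)$. By (C2) and \eqref{fdual}, its dimension is $f_{a,j}+f_{-a-m,1-j}$.

\begin{proposition}\label{prop:bundles}
There is a periodic family of vector bundles $\sV_{a,j}$ on $Y_m$, with fibers $Q_j(a)/Q_j(a+1)$, which carries the following structures:
\begin{enumerate}
\item morphisms $\Omega_{a+m}\to\sV_{a,j}\to\Omega_a$, induced on fibers by $\Lambda_{a+m}\subset Q_j(a)\subset\Lambda_a$;
\item transition morphisms $\sV_{a,j+1}\to\sV_{a,j}$, induced on fibers by $Q_{j+1}(a)\subset Q_j(a)$;
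\item for even $j$, perfect pairings $\beta:\sV_{a,j}\otimes\sigma^*\sV_{-a-m,1-j}\to\co_{Y_m}$, induced on fibers by $ph$.
\end{enumerate}
\end{proposition}

\begin{proof}
For even $j$ put
\[
\sD_j(a)=\sD(X_j(a))_0,\qquad \sD_{j+1}(a+1)=\Fil\sD(X_j(a))_0.
\]
For any $j$, the fiber of $\sD_j(a)$ is the quotient of $Q_j(a)$ by a sublattice of $Q_j(a+1)$. The universal isogenies induce maps $\sD_j(a+1)\to\sD_j(a)$, and we let $\sV_{a,j}$ be the cokernel. It has the required fibers, so it is locally free. The isogenies $\bX_{a+m}\subset X_j(a)\subset\bX_a$ give (1).

For (2), let $j$ be even, $i\in\{j,j+1,j+2\}$ and $a'\in\{a,a+1\}$. An isogeny induces a map $\sD_i(a')\to\sD_j(a-1)$, whose image is a subbundle with fiber $Q_i(a')/Q_{j+2}(a+1)$. This realizes $\sV_{a,j}$, $\sV_{a,j+1}$ and $\sV_{a,j+2}$ as subquotients of $\sD_j(a-1)$. The inclusions among these subbundles give the transition morphisms.

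For (3), put $X=X_j(a)$ and $X'=X_j(a+1)$. Then $\sV_{a,j}$ is a quotient of $\sD(X)_0$, and $\sV_{-a-m,1-j}$ is a quotient of $\Fil\sD(X'^\vee)_0$. Thus $V$ makes $\sigma^*\sV_{-a-m,1-j}$ a quotient of $\sD(X'^\vee)_1$. Multiplication by $p$ is an isogeny $X\to X'$, and together with duality it gives a pairing
\[
\sD(X)_0\otimes\sD(X'^\vee)_1\to\co_{Y_m}.
\]
On fibers this is $(x,z)\mapsto\lambda(px,z)=\xi^{-1}ph(x,Vz)$. By (C3) it factors, fiberwise and hence globally, through a perfect pairing of the two quotients. Multiplying by $\xi$ gives $\beta$.
\end{proof}

\subsection{Raising the level}

Let $\overline R_m$ be the projective $Y_m$-scheme parametrizing periodic families of subbundles $\sG_{a,j}\subset\sV_{a,j}$ of rank $f_{a,j}$ that are
\begin{itemize}
\item \emph{compatible}: the transition morphism carries $\sG_{a,j+1}$ into $\sG_{a,j}$;
\item \emph{orthogonal}: $\beta(\sG_{a,j}\otimes\sigma^*\sG_{-a-m,1-j})=0$ for even $j$.
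\end{itemize}
Let $Y'_{m+1}$ be the reduced preimage of $Y_m$ under the forgetful map $\overline Y_{m+1}\to\overline Y_m$.

\begin{proposition}\label{prop:step}
There is an isomorphism $Y'_{m+1}\cong\overline R_m^{\,\red}$ over $Y_m$, given on points by
\[
\sG_{a,j}=Q_j(a,a+m+1)/Q_j(a+1,a+m+1).
\]
\end{proposition}

\begin{proof}
To extend a configuration of level $m$ to a weak configuration of level $m+1$, one must choose lattices $Q_j(a,a+m+1)$ between $Q_j(a+1)$ and $Q_j(a)$. Condition (C2) prescribes the ranks of the $\sG_{a,j}$, and monotonicity in $j$ is compatibility. Condition (C3) is orthogonality, because the ranks are complementary. So the formula is a bijection on points.

It comes from a morphism $Y'_{m+1}\to\overline R_m$. Indeed, for even $j$, the isogeny $X_j(a,a+m+1)\subset X_j(a)$ maps $\sD(X_j(a,a+m+1))_0$ onto $\sG_{a,j}$, and maps its Hodge filtration onto $\sG_{a+1,j+1}$. Since $Y'_{m+1}$ is proper over $Y_m$, it remains to prove injectivity on tangent vectors.

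Take an $\F[\epsilon]$-point of $Y'_{m+1}$ whose image in $\overline R_m$ is constant. Then every $X_0(a,b)$ with $b-a\le m$ is constant. Put $X=X_0(a,a+m+1)$ and $X'=X_0(a)$, with pairs $(A,B)$ and $(A',B')$. We have
\[
pA'=Q_2(a+2,a+m+2)\subset Q_1(a+1,a+m+2)=B.
\]
The module $\Fil\sD(X)_0$ maps into the preimage of $\sG_{a+1,1}$ in $\Fil\sD(X')_0$. That preimage is constant, equal to $(B/pA')\otimes\F[\epsilon]$. By Lemma \ref{lem:rigid}, $\Fil\sD(X)_0$ is constant. The same argument applies to $X^\vee=X_0(-a-m-1,-a)$. Hence $X$ is constant for every $a$, and the tangent vector is zero.
\end{proof}

\section{Torsors over Deligne--Lusztig varieties}

We now show that the part of $\overline R_m$ corresponding to configurations is smooth over $Y_m$. No reduced subschemes need be taken there, and Theorem \ref{A} will follow.

\subsection{The Deligne--Lusztig variety}

\begin{definition}
Let $\DL^\nu_\Lambda$ be the projective $\F$-scheme of periodic families of subbundles $\sF_{a,j}\subset\Omega_a$ of rank $f_{a,j}$ that decrease with $j$ and satisfy $\sF_{a,j}=\sF_{-a,1-j}^\perp$ for even $j$.
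\end{definition}

\begin{proposition}\label{prop:DL}
The scheme $\DL^\nu_\Lambda$ is a Deligne--Lusztig variety for the product of the unitary groups of $\Omega_0$ and $\Omega_1$. It is nonempty and smooth of pure dimension $\sum_is_ir_{i+1}$, and it is isomorphic to $Y_1$. It is irreducible if, in each $\Omega_a$, the weights that occur form an interval.
\end{proposition}

\begin{proof}
Let $P$, $P^\ev$ and $P^\odd$ be the varieties of periodic flags of ranks $f_{a,j}$, indexed by all $j$, even $j$ and odd $j$ respectively. Taking annihilators is the Frobenius morphism $P^\odd\to P^\ev$ of the product of unitary groups. The scheme $\DL^\nu_\Lambda$ is the equalizer of the projection $P\to P^\ev$ and the composite $P\to P^\odd\to P^\ev$. It is therefore the variety $X_I(\mathrm{id})$ of \cite[\S4.4]{VW}, where $I$ is the set of simple reflections defining $P^\odd$. A rational Borel subgroup provides a point of it.

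The projection is smooth of relative dimension $\sum s_ir_{i+1}$, by \eqref{multiplicities}, while the composite has zero differential. So the equalizer is smooth of that dimension. It equals $\overline R_0$, and Proposition \ref{prop:step} identifies it with $Y_1$.

By \cite{BR}, $X_I(\mathrm{id})$ is irreducible unless $I$ lies in a proper Frobenius-stable set of simple reflections. The latter happens only if some $\Omega_a$ has a proper nonzero step whose rank occurs for both an even and an odd $j$. This requires a gap in the weights of $\Omega_a$.
\end{proof}

\subsection{The tower}

Let $m\ge1$. By \eqref{graded}, the morphisms of Proposition \ref{prop:bundles}(1) give exact sequences on $Y_m$
\begin{equation}\label{extension}
0\to\Omega_{a+m}/\sF_{a+m,j}\to\sV_{a,j}\to\sF_{a,j}\to0.
\end{equation}
They commute with the transition morphisms. The pairing $\beta$ vanishes on the product of the two subbundles, and between a subbundle and a quotient it induces $\langle\ ,\ \rangle$. All of this is clear on fibers.

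Let $R_m\subset\overline R_m$ be the open subscheme on which each $\sG_{a,j}$ is a complement to the subbundle in \eqref{extension}. Thus $R_m$ is the moduli scheme of compatible orthogonal splittings. The subbundle has fiber $Q_j(a+1,a+m)/Q_j(a+1,a+m+1)$, so this open condition is exactly (C4) in level $m+1$. Proposition \ref{prop:step} gives
\begin{equation}\label{YR}
Y_{m+1}\cong R_m^\red.
\end{equation}

Let $\fg_m$ be the vector space of periodic families of linear maps $\Omega_a\to\Omega_{a+m}$. Define a $\sigma$-linear bijection $\varphi$ of $\fg_m$ by
\[
\langle\varphi(x)y,z\rangle=-\langle y,xz\rangle\qquad(y\in\Omega_a,\ z\in\Omega_{-a-m}).
\]
Over $\DL^\nu_\Lambda$, let $\fh_m\subset\fh_m^\ev\subset\fg_m$ be the subbundles defined by $x\sF_{a,j}\subset\sF_{a+m,j}$ for all $j$, and for even $j$, respectively. In other words, $\fh_m$ consists of the maps that raise weights by at most $m$. Taking annihilators shows that $\varphi(\fh_m)\subset\fh_m^\ev$. We may therefore define a group scheme over $\DL^\nu_\Lambda$ by
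\begin{equation}\label{Um}
U_m=\ker\big(1-\varphi:\fg_m/\fh_m\to\fg_m/\fh_m^\ev\big).
\end{equation}

\begin{proposition}\label{prop:torsor}
The group scheme $U_m$ is smooth of relative dimension $\sum_is_ir_{i+m+1}$, and $R_m\to Y_m$ is a $U_m$-torsor.
\end{proposition}

\begin{proof}
The relative differential of $1-\varphi$ is the natural projection, which is surjective. So $1-\varphi$ is smooth. It is also surjective, because the fibers of its target are connected groups.

Split the flags locally, so that an element of $\fg_m$ is a matrix of blocks $\mathrm{gr}^{j}\Omega_a\to\mathrm{gr}^{j'}\Omega_{a+m}$. Then $\fh_m^\ev/\fh_m$ consists of the blocks with $j$ odd and $j'=j-1$. By \eqref{multiplicities} its rank is $\sum s_ir_{i+m+1}$. This proves the first claim.

The same block decomposition identifies $\fg_m/\fh_m$ with the bundle of periodic families of maps
\[
x_{a,j}:\sF_{a,j}\to\Omega_{a+m}/\sF_{a+m,j}
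\]
such that $x_{a,j}$ and $x_{a,j+1}$ induce the same map $\sF_{a,j+1}\to\Omega_{a+m}/\sF_{a+m,j}$. Likewise $\fg_m/\fh_m^\ev$ is the bundle of such families indexed by even $j$, with $j+2$ in place of $j+1$.

Let $A_m\to Y_m$ be the scheme of periodic compatible splittings $g_{a,j}:\sF_{a,j}\to\sV_{a,j}$, with no orthogonality condition. It has sections over affine open sets. Indeed, for $a=0,1$ we can use descending induction on $j$, starting where $\sF_{a,j}=0$: the splitting $g_{a,j+1}$ prescribes $g_{a,j}$ on the direct summand $\sF_{a,j+1}$, and we extend it arbitrarily. Hence $A_m$ is a Zariski torsor under $\fg_m/\fh_m$.

For $g\in A_m$ and even $j$, define $\theta(g)_{a,j}:\sF_{a,j}\to\Omega_{a+m}/\sF_{a+m,j}$ by
\[
\langle\theta(g)_{a,j}\,y,z\rangle=\beta(g_{a,j}\,y,\ g_{-a-m,1-j}\,z)\qquad(z\in\sF_{-a-m,1-j}).
\]
The transition maps $\sV_{a,j+2}\to\sV_{a,j}$ and $\sV_{-a-m,1-j}\to\sV_{-a-m,-1-j}$ are adjoint under $\beta$, as one sees on fibers. So the maps $\theta(g)_{a,j}$ are compatible, and we obtain a morphism $\theta:A_m\to\fg_m/\fh_m^\ev$ whose zero scheme is $R_m$. The properties of $\beta$ listed after \eqref{extension} give
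\[
\theta(g+x)=\theta(g)+x-\varphi(x).
\]
Locally on $Y_m$, therefore, $R_m$ is the preimage of a section under the smooth surjective homomorphism $1-\varphi$.
\end{proof}

\begin{theorem}\label{thm:tower}
We have $Y_1\cong\DL^\nu_\Lambda$, and $Y_m\cong\RZ^\nu_\Lambda$ for $m\ge2d$. For every $m\ge1$ the scheme $Y_{m+1}$ is isomorphic to the $U_m$-torsor $R_m$ over $Y_m$. The stratum $\RZ^\nu_\Lambda$ is nonempty and smooth of pure dimension $\frac12(rs-\sum r_is_i)$.
\end{theorem}

\begin{proof}
The first sentence restates Propositions \ref{prop:DL} and \ref{prop:top}. The scheme $R_m$ is smooth over the reduced scheme $Y_m$, so it is reduced, and \eqref{YR} gives the second sentence. By induction the stratum is nonempty and smooth of pure dimension $\sum_{i<i'}s_ir_{i'}$. By the symmetry of $\nu$ this sum equals $\sum_{i>i'}s_ir_{i'}$, and the two sums add up to $rs-\sum r_is_i$.
\end{proof}

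\section{The irreducible components}

From now on $n\ge2$. By \eqref{multiplicities}, the weight $i$ has multiplicity $r_i$ in $\Omega_i$ and multiplicity $s_i$ in $\Omega_{i+1}$. So a type is principal if and only if, for some $c\in\{0,1\}$,
\begin{enumerate}
\item[(P1)] either $\Omega_{c+1}=0$, or $\Omega_{c+1}$ is a line and the weight $0$ has multiplicity one in $\Omega_c$;
\item[(P2)] every integer in $[-d,d]$ is a weight of $\Omega_c$.
\end{enumerate}
If $\Omega_{c+1}$ is a line, its weight is $0$ by symmetry. The two cases of (P1) correspond to $rs$ even and $rs$ odd.

\subsection{Irreducibility}

\begin{proposition}\label{prop:irreducible}
If $\nu$ is principal, then $\RZ^\nu_\Lambda$ is irreducible of dimension $\lfloor rs/2\rfloor$.
\end{proposition}

\begin{proof}
The dimension is given by Theorem \ref{thm:tower}, and $\DL^\nu_\Lambda$ is irreducible by Proposition \ref{prop:DL}. An open morphism to an irreducible scheme has irreducible source if its fibers over a dense set of points are irreducible. It therefore suffices to show that each $U_m$ has connected fibers over a nonempty open subset of $\DL^\nu_\Lambda$.

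There are finitely many nonzero linear forms $\chi$ on $\fg_m$ with $\chi(\varphi x)=\chi(x)^p$. Suppose that the fiber of $U_m$ at some point is disconnected. We claim that one of these forms vanishes on the fiber of $\fh_m^\ev$.

The fiber of $U_m$ is a quotient of $\Gamma=(1-\varphi)^{-1}(\fh_m^\ev)\subset\fg_m$, which is a Galois cover of $\fh_m^\ev$ with group $\fg_m^{\varphi=1}$. As $\Gamma$ is disconnected, its identity component $\Gamma^\circ$ meets this group in a proper subgroup, which is killed by some $\chi$. Then $\chi|_{\Gamma^\circ}$ descends to a polynomial function $q$ on $\fh_m^\ev$ with $q-q^p=\chi$. Comparing degrees proves the claim.

It remains to show that no $\chi$ vanishes on $\fh_m$ at every point of $\DL^\nu_\Lambda$. Suppose that one does. A fiber of $\fh_m$ contains all maps from $\Omega_{c-m}$ into the smallest nonzero step of the flag in $\Omega_c$, because that step has weight $-d$. As the point varies, these steps span a subspace of $\Omega_c$ stable under the finite unitary group. This subspace is all of $\Omega_c$, since the unitary monomial matrices already act irreducibly.

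Hence $\chi$ kills $\Hom(\Omega_{c-m},\Omega_c)$, and also its image $\Hom(\Omega_c,\Omega_{c+m})$ under $\varphi$. For odd $m$ these two spaces span $\fg_m$. For even $m$ the remaining summand $\Hom(\Omega_{c+1},\Omega_{c+1+m})$ lies in $\fh_m$, because $\Omega_{c+1}$ has no nonzero weight. In both cases $\chi=0$, a contradiction.
\end{proof}

\subsection{Moving the vertex}

\begin{lemma}\label{lem:move}
Let $L$ be a chain and $\Lambda$ a vertex. Suppose that an integer $e\ge0$ is not a weight of $\Omega_c$. Then there is a vertex $\Lambda'$ relative to which the weights change as follows: each weight $w$ of $\Omega_c$ with $|w|>e$ is replaced by the weight $w-\mathrm{sgn}(w)$ in $\Omega_{c+1}$, and all other weights stay where they are.
\end{lemma}

\begin{proof}
Since $\pm e$ do not occur, we may put
\[
P=F_{c,c+e}=F_{c,c+e+1}\ \subset\ P'=F_{c,c-e}=F_{c,c-e+1}.
\]
Each of these spaces has both an even and an odd index. So \eqref{flagdual} gives both $P=P'^\perp$ and $P'=P^\perp$, and hence $P$ and $P'$ are $\tau$-stable. Let $\Lambda'_c$ and $\Lambda'_{c+1}$ be the preimages in $\Lambda_c$ of $P'$ and $P$ respectively, and extend periodically. Then $(\Lambda'_c)^*=\Lambda'_{1-c}$, so $\Lambda'$ is a vertex.

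Take a basis adapted to $L$ and $\Lambda$. On a line that contributes to $\Omega_c$ with weight $w$, where $|w|>e$, we have $\Lambda'_a=\Lambda_{a+\mathrm{sgn}(w)}$. On every other line $\Lambda'_a=\Lambda_a$.
\end{proof}

\begin{proposition}\label{prop:cover}
Every point $L$ of $\RZ$ has principal type relative to some vertex.
\end{proposition}

\begin{proof}
We first find a vertex satisfying (P1). If $r$ is even there is a vertex with $\Omega_0=0$, and if $s$ is even there is one with $\Omega_1=0$.

Suppose that $rs$ is odd, and take $\Lambda$ with $\dim\Omega_0=1$. It is the orthogonal sum of a vertex of rank two and of $n/2-1$ self-dual hyperbolic planes. Let $\gamma\in G$ act trivially on the first summand and by $\mathrm{diag}(p^M,p^{-M})$ on the others. The weights of the chain $\Lambda$ relative to $\gamma\Lambda$ are $\pm2M$, except for two zeros.

Choose $C$ with $\Lambda_{j+C}\subset L_j\subset\Lambda_{j-C}$ for all $j$. The same inclusions hold between the flags that these chains induce on the graded pieces of $\gamma\Lambda$. Thus, when listed in increasing order, the weights of $L$ and of $\Lambda$ relative to $\gamma\Lambda$ differ by at most $C$. For $2M>C$, at most two weights of $L$ vanish. Both $\Omega_0$ and $\Omega_1$ have odd dimension, so by symmetry each has the weight $0$. Hence $\gamma\Lambda$ satisfies (P1).

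Now choose, among the vertices satisfying (P1), one for which the depth $d$ of $L$ is minimal. Put $e_0=\dim\Omega_{c+1}\in\{0,1\}$. If (P2) fails, then some $e$ with $e_0\le e<d$ is not a weight of $\Omega_c$. Apply Lemma \ref{lem:move}.

If $e=e_0$, the new vertex satisfies (P1) with $c+1$ in place of $c$, and the new depth is $d-1$. If $e>e_0$, then $e_0$ is not a weight of the new $\Omega_{c+1}$, and we apply the lemma again, to $c+1$ and $e_0$. This returns the weights that were moved to $\Omega_c$, now with absolute values between $e-1\ge e_0$ and $d-2$. So (P1) holds again, and the depth is $d-2$. Either case contradicts minimality.
\end{proof}

\begin{theorem}\label{thm:components}
The strata $\RZ^\nu_\Lambda$ with $\nu$ principal cover $\RZ^\red$. The map $(\Lambda,\nu)\mapsto Z^\nu_\Lambda$ is a bijection from the set of compatible pairs with $\nu$ principal to the set of irreducible components of $\RZ^\red$. The stabilizer of $Z^\nu_\Lambda$ in $G$ is the stabilizer $G_\Lambda$ of $\Lambda$.
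\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:cover}. Principal types have depth at most $n/2$, and only finitely many vertices lie within a bounded distance of a given lattice. So the $Z^\nu_\Lambda$ form a locally finite cover of $\RZ^\red$. They are irreducible and have the same dimension, by Proposition \ref{prop:irreducible}. Hence they are the irreducible components.

The stabilizer $H$ of the projective variety $Z^\nu_\Lambda$ is bounded and contains $G_\Lambda$. A bounded subgroup of $G$ fixes a vertex. Indeed, let $M\subset N^\tau$ be maximal among the integral lattices that it preserves, and let $p^e$ be the exponent of $M^\vee/M$. If $e\ge2$, then $M+p^{e-1}M^\vee$ contradicts maximality.

On the other hand, $\Lambda$ is the only vertex fixed by $G_\Lambda$. To see this, let $\zeta\in E$ be a primitive $(p+1)$-th root of unity. In an orthogonal basis of $\Lambda$, the group $G_\Lambda$ contains the matrices $\mathrm{diag}(1,\dots,\zeta,\dots,1)$. As $\zeta-1$ is a unit, any fixed vertex is a sum of vertices in the basis lines, and a hermitian line has only one vertex.

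Thus $H=G_\Lambda$, and the component determines $\Lambda$. It then determines $\nu$, because the strata attached to a given vertex are disjoint.
\end{proof}

\section{The closures of the strata}

We first prove Theorem \ref{D}. Its simplest case provides a singular threefold, from which we deduce Theorem \ref{C}.

\subsection{A resolution in depth two}\label{ss:resolution}

Let $rs$ be even, and let $\nu$ be principal of depth two. By Remark \ref{rem:conjugate} we may assume that
\[
s_{\pm2}=u\ge1,\qquad r_{\pm1}=v\ge1,\qquad s_0=n-2u-2v\ge1.
\]
Then $r=2v$ and $\Omega_0=0$. The variety $\DL=\DL^\nu_\Lambda$ parametrizes flags
\[
\sJ\subset\sK^\perp\subset\sK\subset\sJ^\perp
\]
in $\Omega=\Omega_1$, where $\sJ=\sF_{1,3}$ has rank $u$ and $\sK=\sF_{1,1}$ has corank $u+v$.

Since $\fg_1=0$, we have $Y_2=\DL$. Taking $m=2$ in Proposition \ref{prop:bundles}, we obtain a bundle $\sV=\sV_{-1,1}$ on $\DL$ with an exact sequence
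\[
0\to\Omega/\sK\to\sV\to\sJ\to0.
\]
Through the transition map to $\sV_{-1,0}$ it acquires a pairing $\beta:\sV\otimes\sigma^*\sV\to\co_{\DL}$. Let $\Gr\to\DL$ be the Grassmannian of rank $u$ subbundles $\sG\subset\sV$. Let $I\subset\Gr$ be the reduced locus where $\sG$ is isotropic, and let $I^\circ\subset I$ be the open subset where $\sG\to\sJ$ is an isomorphism. For $v=1$ the next lemma is contained in \cite[\S4.2]{FHI}.

\begin{lemma}\label{lem:rho}
There is a morphism $\rho:I\to\RZ$ that restricts to an isomorphism $I^\circ\cong\RZ^\nu_\Lambda$.
\end{lemma}

\begin{proof}
At a point of $\DL$, put $M=Q_0(0,2)$ and $M'=Q_0(-2,0)$. The points $X_0(0,2)\subset X_0(-2,0)$ have pairs $(M,M'^*)$ and $(M',M^*)$. Because $\Omega_0=0$, we have $Q_1(0,2)=Q_1(1,3)=M'^*$. Hence the fiber of $\sV$ is $M^*/M'^*$, and $pM'=Q_2(0,2)\subset M'^*$. The length of $M'/M'^*$ is $2u+2v$.

Let $I'\subset\DL\times\RZ$ be the reduced projective subscheme defined by $X_0(0,2)\subset X\subset X_0(-2,0)$. Given a lattice $M'^*\subset L_1\subset M^*$, define $L_0$ by $L_0^*=L_1$. Then $pL_0\subset pM'\subset L_1$. The inclusion $L_1\subset L_0$ holds exactly when $L_1/M'^*$ is isotropic, and it then has colength $2v$ exactly when $L_1/M'^*$ has dimension $u$. So the image of $\Fil\sD(X)_0$ in $\sV$ defines a morphism $I'\to\Gr$ that is a bijection onto $I$. It is injective on tangent vectors by Lemma \ref{lem:rigid}, applied with $X'=X_0(-2,0)$, and by the self-duality of $X$. Hence $I'\cong I$, and we let $\rho$ be the projection to $\RZ$.

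A point lies in $I^\circ$ if and only if $L_1\cap\Lambda_0=M'^*$ and $L_1+\Lambda_0=M^*$. Dually, this means that $L_0+\Lambda_0=M'$ and $L_0\cap\Lambda_0=M$. These equalities say that the flag of $L$ is the given point of $\DL$. So $I^\circ$ is the graph of $\RZ^\nu_\Lambda\to\DL$.
\end{proof}

Let $\Gr^+\to\Gr$ be the blow-up of the product, over $1\le i\le u$, of the ideals of $i\times i$ minors of $\sG\to\sJ$. To describe it, give $\A^u$ the coordinates $t_1,\dots,t_u$, and put $\delta_i=t_1\cdots t_i$. For the corresponding blow-up $\mathrm{Mat}_u^+$ of the space of $u\times u$ matrices, the map
\[
\GL_u\times\GL_u\times\A^u\to\mathrm{Mat}_u^+,\qquad(g,g',t)\mapsto g\,\mathrm{diag}(\delta_1,\dots,\delta_u)\,g'
\]
is smooth and surjective. Indeed, Gaussian elimination shows that restricting $g$ and $g'$ to lower and upper unipotent matrices gives an open immersion, whose translates cover $\mathrm{Mat}_u^+$; compare \cite{Va}.

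Over an open subset of $\DL$, choose a splitting $\sV=\Omega/\sK\oplus\sJ$. The locus in $\Gr$ where $\sG\cap\sJ=0$ is the bundle $\Hom(\mathscr E,\sJ)$ over the Grassmannian of rank $u$ subbundles $\mathscr E\subset\Omega/\sK$. As the splitting varies these loci cover $\Gr$, because $\sV$ has rank greater than $2u$.

Let $T$ be the bundle, over our open subset of $\DL$, of frames $e_1,\dots,e_{u+v}$ of $\Omega/\sK$ and $f_1,\dots,f_u$ of $\sJ$. By the last two paragraphs, the formula
\begin{equation}\label{chart}
\sG=\mathrm{Span}\{e_j+\delta_jf_j:1\le j\le u\}
\end{equation}
defines a smooth morphism $T\times\A^u\to\Gr^+$, and such morphisms cover $\Gr^+$. In particular $\Gr^+$ is smooth. The ideal of $i\times i$ minors is generated by $\delta_1\cdots\delta_i$. So the divisors $t_i=0$ are globally defined, and they have simple normal crossings.

A projective subdivision $\Sigma$ of the cone of $\A^u$ therefore defines a projective birational morphism $\Gr^\Sigma\to\Gr^+$, locally pulled back from the toric morphism $\A^\Sigma\to\A^u$ \cite{KKMS}. We use as coordinates on the cone the orders of vanishing $0\le\alpha_1\le\dots\le\alpha_u$ of the $\delta_i$. Let $\Sigma_0$ be its subdivision by the hyperplanes
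\[
\alpha_j=p\,\alpha_i\qquad(1\le i,j\le u).
\]
This subdivision is projective, and it has a regular projective refinement \cite{KKMS}.

\begin{theorem}\label{thm:resolution}
Let $\Sigma$ be a regular projective refinement of $\Sigma_0$, and let $\widetilde Z$ be the closure of $I^\circ$ in $\Gr^\Sigma$. Then $\widetilde Z$ is smooth and projective, and $\widetilde Z\smallsetminus I^\circ$ is a simple normal crossings divisor. The map $\rho$ induces a birational morphism $\widetilde Z\to Z^\nu_\Lambda$, which is an isomorphism over $\RZ^\nu_\Lambda$. If $v=1$, the same statements hold for the closure of $I^\circ$ in $\Gr^+$.
\end{theorem}

\begin{proof}
For now let $\Sigma$ be any projective refinement of $\Sigma_0$. Define functions on $T$ by
\[
x_{ji}=\beta(e_j,f_i)=\langle e_j,f_i\rangle,\qquad y_{ji}=\beta(f_j,e_i)=\langle f_j,e_i\rangle,\qquad z_{ji}=\beta(f_j,f_i).
\]
Since $\Omega/\sK$ is isotropic, the subbundle \eqref{chart} is isotropic if and only if
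\begin{equation}\label{isotropy}
\delta_i^p\,x_{ji}+\delta_j\,y_{ji}+\delta_j\delta_i^p\,z_{ji}=0\qquad(1\le i,j\le u).
\end{equation}
On each affine chart of $\A^\Sigma$, one of $\delta_j$ and $\delta_i^p$ divides the other. Divide each equation by this common factor, and let $T'\subset T\times\A^\Sigma$ be the zero scheme of the resulting $u^2$ functions.

We claim that $T'\to\A^\Sigma$ is smooth. Fix a point of $\A^\Sigma$. If $\delta_i^p/\delta_j$ is regular and vanishes there, then $\delta_i$ vanishes too, and on the fiber $T$ the equation $(j,i)$ becomes
\begin{equation}\label{kind1}
y_{ji}=0.
\end{equation}
Otherwise $\delta_j/\delta_i^p$ is regular there, and up to a unit the equation becomes
\begin{equation}\label{kind2}
x_{ji}+(\delta_j/\delta_i^p)\,y_{ji}+\delta_j\,z_{ji}=0,
\end{equation}
with constant coefficients. We use two kinds of tangent vectors to $T$.
\begin{itemize}
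\item Move only $e_1,\dots,e_u$. This changes the $x_{ji}$ with $i,j\le u$ arbitrarily. It leaves the $z_{ji}$ fixed, and also the $y_{ji}$, which are $\sigma$-linear in $e_i$.
\item Fix $\sK$ and the $e_i$, and move the $f_j$, together with their span $\sJ$, inside $\sK^\perp$. These vectors are tangent to $T$, because $\sJ^\perp$ is constant to first order. They change the $y_{ji}$ arbitrarily, because $\sK^\perp$ pairs perfectly with $\Omega/\sK$.
\end{itemize}
With respect to these vectors, the Jacobian matrix of \eqref{kind1} and \eqref{kind2} is block triangular with surjective diagonal blocks. This proves the claim.

It follows that $T'$ is reduced, and that its part over the open torus of $\A^\Sigma$ is dense. That part is the preimage of $I^\circ$. Smooth base change commutes with reduced closure, so $T'$ is the preimage of $\widetilde Z$. If $\Sigma$ is regular, then $\widetilde Z$ is smooth and meets the boundary strata of $\Gr^\Sigma$ transversally.

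The variety $\widetilde Z$ maps to $I$, and hence by $\rho$ to $Z^\nu_\Lambda$. The preimage of $\RZ^\nu_\Lambda$ contains $I^\circ$ as a dense subset, which is closed because it is the image of a section. So this preimage equals $I^\circ$.

Finally, let $v=1$ and take $\Sigma=\Sigma_0$. Consider a point of $T'$. It lies over the torus orbit of some cone of $\Sigma_0$; let $\alpha$ be in the relative interior of that cone. By \eqref{kind1},
\begin{equation}\label{vanishing}
y_{ji}=0\quad\text{whenever } i,j\le u\text{ and }\alpha_j<p\,\alpha_i.
\end{equation}
The $u\times(u+1)$ matrix $(y_{ji})$ represents the inclusion $\sJ\subset\sK^\perp$, so its rows are independent. Thus, for $i<u$, its first $i+1$ rows cannot all vanish in the columns $i,\dots,u$, since only $i$ columns would remain.

By \eqref{vanishing} this forces $p\,\alpha_i\le\alpha_{i+1}$ for all $i<u$. These inequalities, together with $\alpha_1\ge0$, define a regular cone of $\Sigma_0$. Its chart is an affine space with coordinates
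\[
q_1=\delta_1,\qquad q_{i+1}=\delta_{i+1}/\delta_i^p.
\]
So $T'$ is smooth over this affine space, and $\widetilde Z$ is smooth with boundary $q_1\cdots q_u=0$.

It remains to see that the proper morphism $\widetilde Z\to\Gr^+$ is a closed immersion. For this we show that the coordinates $q_{i+1}$ of an $\F[\epsilon]$-point of $T'$ are determined by its image in $T\times\A^u$. This is clear if $\delta_i$ is a unit. Otherwise $\alpha_i>0$, and \eqref{vanishing} gives $y_{ji'}=0$ at the closed point whenever $i\le i'\le u$ and $j\le i'$. The independence of the rows then forces $y_{i+1,i}$ to be a unit. So the equation
\[
x_{i+1,i}+q_{i+1}\,y_{i+1,i}+\delta_{i+1}\,z_{i+1,i}=0
\]
determines $q_{i+1}$.
\end{proof}

\subsection{The smooth components}

\begin{lemma}\label{lem:threefold}
In the setting of \S\ref{ss:resolution}, let $u=v=1$ and $n=5$. Then the threefold $Z^\nu_\Lambda$ is singular.
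\end{lemma}

\begin{proof}
Here $\Gr^+=\Gr$. By \eqref{kind1}, the boundary of $\widetilde Z$ is given by $\delta_1=y_{11}=0$. This says that $\sG$ is the right annihilator of $\sJ$ in $\Omega/\sK$. So the boundary maps bijectively to $\DL$, and $\rho$ sends the boundary point over $(J,K)$ to the chain in which $L_1$ is the preimage in $\Lambda_1$ of the right annihilator of $J$. Two boundary points therefore have the same image if and only if they have the same line $J$. (Compare the description of this boundary up to perfection in \cite{FI}.)

The plane $K^\perp$ contains both $J$ and $J^{\perp\perp}=\tau J$. If $J\ne\tau J$, then $J$ determines $K$. If $J$ is one of the finitely many rational isotropic lines, then $K^\perp/J$ can be any isotropic line in the three-dimensional space $J^\perp/J$, and these form a curve. Hence the locus $C\subset\widetilde Z$ where $\rho$ is not quasi-finite is nonempty and of dimension one.

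Suppose that $Z^\nu_\Lambda$ is smooth. By Zariski's main theorem, $\widetilde Z\to Z^\nu_\Lambda$ is an open immersion away from $C$. Its Jacobian determinant then vanishes only in codimension two, and hence nowhere. So the morphism is \'etale, contradicting $C\ne\emptyset$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $\nu$ be principal of depth $d$. If $d\le1$, then $Z^\nu_\Lambda=\RZ^\nu_\Lambda\cong\DL^\nu_\Lambda$. If $d\ge2$, then $Z^\nu_\Lambda$ is singular.
\end{theorem}

\begin{proof}
Suppose that $d\le1$. As $\Omega_{c+1}$ has no nonzero weight, no map between $\Omega_c$ and $\Omega_{c+1}$ raises weights by more than one. So $\fh_1=\fg_1$ and $U_1=0$. Thus $\RZ^\nu_\Lambda\cong Y_2\cong\DL^\nu_\Lambda$, which is projective.

Suppose that $d\ge2$. By (P2) we can write $\nu=\nu'+\nu''$, where $\nu'$ consists of the weights $-2,-1,0,1,2$ in $\Omega_c$, each taken once, and $\nu''$ is a type of rank $n-5$. Using an orthogonal basis, decompose $\Lambda=\Lambda'\oplus\Lambda''$ into vertices compatible with $\nu'$ and $\nu''$. This decomposes the polarized isocrystal of $\bX$. Let $\RZ'$ and $\RZ''$ be the Rapoport--Zink spaces of the two summands, with the signatures of $\nu'$ and $\nu''$.

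Taking products of $p$-divisible groups gives a closed immersion $\RZ'\times\RZ''\to\RZ$. Its image is the locus where the projector onto the first summand is an endomorphism of $X$ and the two factors have the given signatures. Let $S'$ and $S''$ be the strata of types $\nu'$ and $\nu''$, and let $Z'$ and $Z''$ be their closures. Both strata are nonempty by Theorem \ref{thm:tower}.

Let $\gamma\in G_\Lambda$ act by a primitive $(p+1)$-th root of unity on the first summand and trivially on the second. A chain is fixed by $\gamma$ if and only if it is a sum of chains in the two summands. On the fixed locus of $\gamma$ in $\RZ^\nu_\Lambda$, the types of these two chains are locally constant, because they are given by the ranks of the eigenbundles of $\gamma$ in the $\sF_{a,j}$. So $S'\times S''$ is an open subset of the fixed locus of $\gamma$ in $Z^\nu_\Lambda$.

Assume that $Z^\nu_\Lambda$ is smooth. Then this fixed locus is smooth, since the order of $\gamma$ is prime to $p$. The closure $Z'\times Z''$ of its open subset $S'\times S''$ is a union of connected components, so it is smooth as well. Hence $Z'$ is smooth. But by Remark \ref{rem:conjugate}, $Z'$ is isomorphic to the singular threefold of Lemma \ref{lem:threefold}.
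\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{On the irreducibility of Deligne--Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006).

\bibitem[FHI]{FHI} M.~Fox, B.~Howard and N.~Imai, \emph{Rapoport--Zink spaces of type $\mathrm{GU}(2,n-2)$}, arXiv:2308.03816.

\bibitem[FI]{FI} M.~Fox and N.~Imai, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(2,n-2)$}, arXiv:2108.03584.

\bibitem[GHN]{GHN} U.~G\"ortz, X.~He and S.~Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019).

\bibitem[HP]{HP} B.~Howard and G.~Pappas, \emph{On the supersingular locus of the $\mathrm{GU}(2,2)$ Shimura variety}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Ja]{Ja} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. \textbf{84} (1962).

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

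\bibitem[LO]{LO} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[Me]{Me} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Nie]{Nie} S.~Nie, \emph{Irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{10} (2022).

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem[Sh1]{Sh1} R.~Shimada, \emph{On the supersingular locus of the $\mathrm{GU}(2,n-2)$ Shimura variety}, arXiv:2410.05110.

\bibitem[Sh2]{Sh2} R.~Shimada, \emph{On $\mathbb J$-strata with parahoric stabilizers in affine Deligne--Lusztig varieties}, arXiv:2606.03062.

\bibitem[Va]{Va} I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984).

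\bibitem[Vo]{Vo} I.~Vollaard, \emph{The supersingular locus of the Shimura variety for $\mathrm{GU}(1,s)$}, Canad. J. Math. \textbf{62} (2010).

\bibitem[VW]{VW} I.~Vollaard and T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011).

\bibitem[XZ]{XZ} L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[ZZ]{ZZ} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties}, Camb. J. Math. \textbf{8} (2020).

\end{thebibliography}

\end{document}
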